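\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\newcommand{\U}{\mathrm{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\GU}{\U(N)\rtimes\langle\tau\rangle}

\begin{document}

\title{Dimension data of S-subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In his work on the functorial source problem, J.~Yu proved six theorems on the
distinction and linear independence of dimension data of S-subgroups of a
connected compact Lie group, of $\GU$ and of $\OO(2N)$. We give a short proof
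of all six which does not use quasi root systems. It rests on a closed formula
for the leading even weight of a twisted Weyl density and on the second moment
of the weights of a representation. One of the theorems is obtained under a
weaker hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{dimension datum} of a closed subgroup $H$ of a compact Lie group $G$
is the function $\DD_H\colon E\mapsto\dim E^H$ on the irreducible
representations of $G$. In Langlands' beyond endoscopy program \cite{La}, an
automorphic representation of Ramanujan type should come from a subgroup of the
L-group, its functorial source, whose dimension datum records the poles of the
L-functions at $s=1$. One therefore wants dimension data to separate the
subgroups that can occur and, for use in the trace formula, to be linearly
independent. Both properties fail for arbitrary subgroups
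(\cite{LP}, \cite{AYY}, \cite{Yu16}). J.~Yu \cite{Yu} established them for the
following class.

Let $G/G^0$ be cyclic, generated by $g_0$, and let $d$ be the order of
$\Ad(g_0)$ in $\Out(\mathfrak g)$. A closed subgroup $H$ is an
\emph{S-subgroup} if $Z_G(H)=Z(G)$ and $H=\langle H^0,h_0\rangle$ for some
$h_0\in g_0G^0$ with $h_0^d\in Z_G(G^0)H^0$. We call $H$ \emph{semisimple} if
$H^0$ is. Two subgroups are \emph{element conjugate} if some isomorphism
between them maps each element to a $G$-conjugate of itself.

We state the results with the numbering of \cite{Yu}. The first two concern a
connected compact Lie group $G$ and are proved in \S\ref{S:conn}.

\begin{theorem}\label{T1}
S-subgroups of $G$, no two of which are element conjugate, have linearly
independent dimension data.
\end{theorem}

\begin{theorem}\label{T2}
Two S-subgroups of $G$ with the same dimension datum are element conjugate.
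\end{theorem}

The next two concern $\GU$, where the involution $\tau$ acts by complex
conjugation. They are proved in \S\ref{S:U}.

\begin{theorem}\label{T3}
Let $H_1,\dots,H_s$ be pairwise non-conjugate S-subgroups of $\GU$, all
semisimple or all non-semisimple. Assume that no $\mathfrak h_i$ has an
$H_i$-stable ideal $\mathfrak{so}(2r+1)$, $r\ge3$, acting on $\mathbb C^N$ by a
multiple of the spin representation. Then $\DD_{H_1},\dots,\DD_{H_s}$ are
linearly independent.
\end{theorem}

\begin{theorem}\label{T4}
Two S-subgroups of $\GU$ with the same dimension datum are conjugate.
\end{theorem}

The last two concern $\OO(2N)$ and are proved in \S\ref{S:O}.

\begin{theorem}\label{T5}
Pairwise non-conjugate S-subgroups of $\OO(2N)$, all semisimple or all
non-semisimple, have linearly independent dimension data.
\end{theorem}

\begin{theorem}\label{T6}
Two S-subgroups of $\OO(2N)$ with the same dimension datum are conjugate.
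\end{theorem}

Theorem \ref{T1} is stated in the general form of \cite[\S5]{Yu}, where the
subgroups need not be connected. In place of our hypothesis on spin
representations, \cite[Theorem 3]{Yu} has a condition on a quasi root system.
We show in \S\ref{SS:hyp} that this condition implies ours.

Here is the plan of the proof. By Weyl integration, a linear relation forces two
of the subgroups to share a coset of a torus and a leading weight, and we must
recover a subgroup from these data. For connected $G$ this is a short lemma on
root systems with a common lattice. The twining character formula reduces to the
same lemma those S-subgroups of $\OO(2N)$ whose identity component is
irreducible. In the remaining cases we keep only the even part of the density.
Its leading weight is found by rounding down the coefficients of a Weyl vector
(Lemma \ref{L:floor}), and one small table then identifies the Lie algebra with
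its involution. The two facts needed about the natural representation both
follow from a second moment identity (Lemma \ref{L:moment}).

The use of leading weights goes back to Larsen and Pink \cite{LP}. They proved
Theorem \ref{T2} for connected semisimple subgroups of $\U(N)$, and linear
independence in that setting is in \cite{Yu16}. We know of no proof of Theorems
\ref{T3}--\ref{T6} other than that of \cite{Yu}, and we take several ideas from
it: the role of the root lattice and of the short roots, the passage to the even
part, the reduction to Levi subalgebras attached to paths, and the special
treatment of characters that split into one-variable factors. Even parts of Weyl
densities also occur in Rains' work on power maps \cite{Rai}. Lemma
\ref{L:branch} is known; see \cite[\S3.1]{Yu}, Rajan \cite{Raj}, and
Nadimpalli--Pattanayak \cite{NP}. The savings here come from the rounding
formula, the second moment argument, the reduction by twining characters, and
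the use of Theorem \ref{T2} to prove Theorem \ref{T4}. They remove the
classification of quasi root systems, the fractional factors and Schur indices,
and the polynomial identities of \cite{Yu16}. Beyond textbook Lie theory we
quote only the two classical formulas in Fact \ref{F:twisted}.

Section \ref{S:Weyl} treats ordinary Weyl densities and is all that Theorems
\ref{T1} and \ref{T2} require. Sections \ref{S:marked} and \ref{S:char} treat
twisted densities and restriction characters. Section \ref{S:S} describes the
S-subgroups of the two disconnected groups. The last three sections prove the
theorems.

\smallskip
\noindent\emph{Notation and conventions.} Characters of a torus $T$ are written
additively, and $t^\nu$ is the value of $\nu$ at $t$. We pass to finite covers
of $T$ when necessary. The \emph{exponents} of $\sum c_\nu t^\nu$ are the $\nu$
with $c_\nu\neq0$. Lengths come from an $\Ad(G)$-invariant inner product on
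$\mathfrak g$. Haar measures have mass one. For a root system $R$ we write
$W(R)$ for the Weyl group and $\rho_R$ for the half sum of the positive roots.
We regard $A_1$ as $B_1$, with a short root, and $C_2$ as $B_2$.

\section{Weyl densities}\label{S:Weyl}

\subsection{Toral cosets}
By the Peter--Weyl theorem, a linear relation among dimension data is a relation
among Haar measures, viewed as functionals on the continuous class functions of
$G$. A \emph{toral coset} is a set $S=xT\subset G$, where $T$ is a torus and $x$
centralizes $T$ and has finite order modulo $T$. Let $\Gamma_S$ be the finite
group of permutations of $S$ induced by $N_G(S)$. It also acts on $T$, by
isometric automorphisms.

\begin{lemma}\label{L:sep}
Let $S_1,\dots,S_s$ be toral cosets, any two equal or non-conjugate, and let
$P_i$ be a continuous function on $S_i$. If $\sum_i\int_{S_i}\varphi P_i=0$ for
all continuous class functions $\varphi$, then for each $S$ among the $S_i$,
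\[\sum_{i:\,S_i=S}\ \sum_{\gamma\in\Gamma_S}P_i\circ\gamma=0.\]
\end{lemma}

\begin{proof}
Call $g\in xT$ generic if the closure of $\langle g\rangle$ has identity
component $T$. Almost every point is generic, and a generic point determines its
coset. So an element that conjugates a generic point of $S_i$ to a generic point
of $S_j$ conjugates $S_i$ to $S_j$. By hypothesis, the measures with densities
$P_i$ have total image zero in the space of conjugacy classes. Evaluating on the
image of a compact $\Gamma_S$-stable set $A$ of generic points of $S$ gives
$\sum_{S_i=S}\int_AP_i=0$. Since $A$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{L:lead}
Let $\Gamma$ be a finite group of isometric automorphisms of $T$, and let
$P_1,\dots,P_s$ be nonzero trigonometric polynomials on $T$. Suppose that the
longest exponents of each $P_i$ form one orbit of a subgroup of $\Gamma$ fixing
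$P_i$. If the sums $\sum_{\gamma\in\Gamma}\gamma P_i$ are linearly dependent,
then $P_i$ and $\gamma P_j$ share a longest exponent for some $i\neq j$ and
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The longest exponents of $P_i$ all have the same coefficient, so they do not
cancel in $\sum_\gamma\gamma P_i$. Among the sums occurring in a relation,
choose an exponent of maximal length. It must occur in two of them.
\end{proof}

\subsection{Root systems with a common lattice}
Let $R_1,R_2$ be reduced root systems in one Euclidean space, with the same root
lattice $Q$. The group $W$ generated by their Weyl groups acts faithfully by
isometries on $Q$, so it is finite. The elements of $W(R_1\cup R_2)$ are
primitive vectors of $Q$ whose reflections preserve $Q$. Hence they form a
reduced root system with root lattice $Q$ and Weyl group $W$, which we call the
system \emph{generated} by $R_1$ and $R_2$. We may compare $R_1$ and $R_2$ in
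one irreducible component of it at a time.

\begin{lemma}\label{L:short}
Let $\Psi$ be a reduced irreducible root system and $R\subsetneq\Psi$ a root
system with the same root lattice. Up to $W(\Psi)$, the pair is one of
\[B_{r_1}+\dots+B_{r_k}\subset B_n,\quad D_n\subset C_n,\quad A_2\subset G_2,
\quad D_4\subset F_4,\quad C_4\subset F_4,\]
where $\sum r_i=n$, and $A_2$, $D_n$, $D_4$ are the sets of short roots.
\end{lemma}

\begin{proof}
Write a short root $\beta$ of $\Psi$ as a sum of as few roots of $R$ as
possible. No two summands have negative inner product, since their sum would lie
in $R\cup\{0\}$. So $|\beta|^2$ is at least the sum of their squared lengths,
and there is only one summand. Thus $R$ contains all short roots.

In $B_n$, the relation $e_i-e_j\in R$ now defines a partition of the coordinates
which determines $R$. In $C_n$ and $G_2$ the long roots form one orbit under the
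short reflections. In $F_4$ they form three orbits, and a reflection in a root
of any one of them interchanges the other two.
\end{proof}

The Weyl density of a reduced root system $R$ is
\begin{equation}\label{E:D}
\Delta_R(t)=\prod_{\alpha\in R}(1-t^\alpha)
=\pm\Bigl(\sum_{w\in W(R)}\det(w)\,t^{w\rho_R}\Bigr)^2 .
\end{equation}

\begin{proposition}\label{P:untwisted}
Let $R_1,\dots,R_s$ be reduced root systems of characters of $T$ with the same
root lattice. Let $\Gamma$ be a finite group of isometric automorphisms of $T$
which preserves this lattice and contains every $W(R_i)$. If no two $R_i$ are
$\Gamma$-conjugate, the functions $\sum_{\gamma\in\Gamma}\Delta_{\gamma R_i}$
are linearly independent.
\end{proposition}

\begin{proof}
The longest exponents of $\Delta_R$ are the vectors $2w\rho_R$. By Lemma
\ref{L:lead} it suffices to show that if $\rho_{R_1}=\rho_{R_2}$ for some
positive systems, then $R_1$ and $R_2$ are conjugate under the Weyl group of the
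system $\Psi$ they generate. We may assume that $\Psi$ is irreducible.

If $\Psi=B_n$, the number of coordinates of $2\rho_R$ equal to $\pm(2r-1)$ is
the number of components of $R$ of rank at least $r$. These numbers determine
$R$ up to $W(\Psi)$. Otherwise the possible $R$ form a chain up to conjugacy, by
Lemma \ref{L:short}, and $R\subsetneq R'$ implies $|\rho_R|<|\rho_{R'}|$.
Indeed, for a positive system of $R'$ making $\rho_R$ dominant,
$2\rho_{R'}-2\rho_R$ is a nonempty sum of positive roots.
\end{proof}

\section{Pinned involutions and marked root systems}\label{S:marked}

\subsection{Standard facts}
Let $K$ be a compact connected semisimple group. A \emph{pinned involution} is
an automorphism $\theta$ with $\theta^2=1$ that preserves a maximal torus, a
base $\Pi$ and a set of simple root vectors. We allow $\theta=1$. Let $T$ be the
identity component of the fixed part of this torus, and $R$ the root system of
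$\fk^\theta$ with respect to $T$. Then $R$ is reduced, $\Pi|_T$ is a base of
$R$, and $W(R)$ is induced by elements of $K^\theta$.

A \emph{block} is a minimal nonzero $\theta$-stable ideal of $\fk$. Blocks
correspond to the irreducible components of $R$. A block has type $X$ if it is
simple of type $X$ and $\theta$ acts trivially, type $2X$ if $\theta$ exchanges
two simple ideals of type $X$, and type ${}^2X$ if it is simple and $\theta$ is
outer. We attach an integer $m_\alpha$ to each $\alpha\in R$ as follows.
\[
\begin{array}{l|c|c|c|c}
\text{type}&X&2X&{}^2A_{2r-1},\ {}^2D_{r+1},\ {}^2E_6&{}^2A_{2r}\\ \hline
\text{component of }R&X&X&C_r,\ B_r,\ F_4&B_r\\
m\text{ on short, long roots}&1,\,1&2,\,2&2,\,1&4,\,2
\end{array}
\]
Here $r\ge3$ for ${}^2A_{2r-1}$ and $r\ge2$ for ${}^2D_{r+1}$. A
$\theta$-fixed element of $\Pi$ restricts to a root with $m_\alpha=1$. We call
$(R,m)$ the \emph{marked root system}. It determines the Dynkin diagram with its
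involution, hence it determines $(\fk,\theta)$ up to an isomorphism that is the
identity on $\mathfrak t$. The set $R^\sharp=\{m_\alpha\alpha:\alpha\in R\}$ is
a reduced root system with Weyl group $W(R)$.

\begin{fact}\label{F:twisted}
Let $x$ be an element of a compact Lie group containing $K$ that normalizes $K$
and induces $\theta$.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.5]{We})} For every continuous function $\varphi$
on $xK$ invariant under conjugation by $K$,
\[\int_K\varphi(xk)\,dk=\frac1{|W(R)|}\int_T\varphi(xt)\,
\Delta_{R^\sharp}(t)\,dt.\]
\item \textup{(\cite[Satz 9]{Ja}; see also \cite{KLP}, \cite[Theorem 2.6]{We})}
Let $\langle K,x\rangle$ act on a space that is irreducible under $K$, with
highest weight $\lambda$, and let $x$ act on the highest weight line by
$\varepsilon$. Then $\tr(xt)=\varepsilon\chi^\sharp(t)$ for $t\in T$, where
$\chi^\sharp$ is the irreducible character of the root system $R^\sharp$ with
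highest weight $\lambda|_T$.
\end{enumerate}
\end{fact}

The references treat simple groups. For a block $2X$ both statements reduce to
the untwisted ones for $X$, evaluated at $t^2$, and both are multiplicative over
blocks.

\subsection{The leading even weight}
Let $Q$ be the root lattice of $R$, and let $\alpha_i$ be the simple roots of
$R$. Write
\[\sigma=\rho_{R^\sharp}=\sum c_i\alpha_i,\qquad
\mu=\sum\lfloor c_i\rfloor\alpha_i .\]
We call the elements of $W(R)\mu$ the \emph{leading weights} of $(R,m)$. The
\emph{even part} of a trigonometric polynomial is the sum of its terms with
exponent in $2Q$.

\begin{lemma}\label{L:floor}
The weight $\mu$ is dominant, and the longest exponents of the even part of
$\Delta_{R^\sharp}$ are the vectors $2w\mu$, $w\in W(R)$.
\end{lemma}

\begin{proof}
By \eqref{E:D} all exponents are $\le2\sigma$ in the dominance order, so those
in $2Q$ are $\le2\mu$. They form a $W(R)$-stable set. It therefore suffices to
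show that $2\mu$ is an exponent: it is then dominant, and a dominant weight
strictly below it is shorter.

We have $2\sigma-2\mu=\sum_{i\in J}\alpha_i$, where
$J=\{i:c_i\notin\mathbb Z\}$. Since $m_{\alpha_i}$ divides $2c_i$, we have
$m_{\alpha_i}=1$ for $i\in J$. The coefficient of $t^{2\mu}$ is
$\pm\sum\det(ww')$, summed over the pairs with
\[(\sigma-w\sigma)+(\sigma-w'\sigma)=\sum_{i\in J}\alpha_i .\]
Each letter of a reduced word for $w$ adds a positive integer multiple of a
simple root to $\sigma-w\sigma$. So every such pair has $\det(ww')=(-1)^{|J|}$.
At least one pair exists. Indeed, the Dynkin diagram is a forest, so $J$ splits
into two sets of mutually orthogonal roots, and we take for $w,w'$ the two
products of reflections.
\end{proof}

Suppose that $R$ lies in $\Psi=B_n$ or $C_n$, in standard coordinates, and has
the same root lattice. The \emph{degree} of a block is the largest absolute
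value of a coordinate of its leading weight. By dominance this is the first
coordinate of the block's $\mu$. Only the first simple root contributes to that
coordinate, so the degree is the integer part of the first coordinate of the
block's $\sigma$. This gives
\begin{equation}\label{E:deg}
\begin{array}{l|ccccc}
\text{type, for }\Psi=B_n&B_r&{}^2D_{r+1}&2B_r&{}^2A_{2r}&\\
\text{degree}&r-1&r&2r-1&2r&\\ \hline
\text{type, for }\Psi=C_n&D_n&C_n&2D_n&{}^2A_{2n-1}&2C_n\\
\text{degree}&n-1&n&2n-2&2n-1&2n
\end{array}
\end{equation}

\begin{lemma}\label{L:compare}
Let two marked root systems lie in a reduced irreducible system $\Psi$ and have
the same root lattice as $\Psi$. If they share a leading weight, they are
$W(\Psi)$-conjugate, except possibly when $\Psi=B_n$, one of them is reducible,
and two blocks of different types occurring in them have the same degree.
\end{lemma}

\begin{proof}
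We use Lemma \ref{L:short}. If $\Psi$ is simply laced of rank at least two, the
types are $\Psi$ and $2\Psi$. Their dominant leading weights differ, since one
is $\le\rho_\Psi$ and the other is $2\rho_\Psi$.

If $\Psi=C_n$ with $n\ge3$, or if $\Psi=B_n$ and both systems are irreducible,
the degrees in \eqref{E:deg} are distinct. Suppose that $\Psi=B_n$ and that
different types have different degrees. Then the largest absolute value of a
coordinate of the common leading weight identifies a type present in both
systems. Remove a block of that type from each, together with its coordinates,
and continue by induction.

In the exceptional cases $\sigma\in Q$, so $\mu=\sigma$, and the lengths are
distinct. Let short roots have squared length $2$. For the types $A_2,G_2$ and
their doubles, $|\sigma|^2=2,14,8,56$. In $F_4$, with short roots
$\pm e_i\pm e_j$, the types $D_4,C_4,F_4,{}^2A_7,{}^2E_6$ have
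\[\sigma=(3,2,1,0),\ (4,3,2,1),\ (8,3,2,1),\ (7,5,3,1),\ (11,5,3,1).\]
So $|\sigma|^2=14,30,78,84,156$, and the doubles of the first three give
$56,120,312$.
\end{proof}

\section{Restriction characters}\label{S:char}

A \emph{triple} $(\fk,\theta,U)$ consists of $(\fk,\theta)$ as above and an
irreducible representation $U$ on which no block acts trivially. An isomorphism
of triples is an isomorphism of Lie algebras that intertwines the involutions
and matches the representations. Let $\lambda$ be the highest weight of $U$. The
\emph{restriction character} $\chi$ is the character of $U$ on $T$. It is
$W(R)$-invariant, its highest exponent is $\lambda|_T$ with coefficient one, and
it is the product of the restriction characters of the blocks. A factorization
into factors in disjoint sets of variables is unique up to scalars, so these
factors can be read off from $\chi$.

\subsection{Second moments}
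Fix a $\theta$-stable invariant inner product on $\fk$, and identify restriction
to $T$ with projection onto the $\theta$-fixed weights. Let $J\subset\Pi$ be
$\theta$-stable, with $J/\theta$ connected. Write $\fk_J$ for the semisimple
subalgebra with base $J$, $\rho_J$ for its Weyl vector, and $\lambda_J$ for the
projection of $\lambda$ onto the span of $J$. Let $\chi_J$ be the sum of the
terms of $\chi$ whose exponents differ from $\lambda|_T$ by a combination of
elements of $J|_T$. The next lemma is a form of Dynkin's index formula
\cite{Dy}.

\begin{lemma}\label{L:moment}
Let $\xi$ be a unit vector in the span of $J|_T$. The mean of $(\nu,\xi)^2$ over
the exponents $\nu$ of $\chi_J$, counted with multiplicity, is
\[v_J=\frac{(\lambda_J,\lambda_J+2\rho_J)}{\dim\fk_J}.\]
\end{lemma}

\begin{proof}
The polynomial $\chi_J$ is the character on $T$ of the irreducible
$\fk_J$-module $U_J$ generated by a highest weight vector. Since $\theta$ is
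transitive on the simple ideals of $\fk_J$, the trace form of
$U_J\oplus\theta^*U_J$ is a multiple of the inner product. The trace of the
Casimir operator gives the constant.
\end{proof}

\begin{lemma}\label{L:branch}
Two triples with the same marked root system and the same restriction character
are isomorphic.
\end{lemma}

\begin{proof}
We may identify the two pairs $(\fk,\theta)$ and assume that there is one block.
We show that $\chi$ determines $\lambda$ up to $\theta$. Write
$\lambda=\lambda^++\lambda^-$ with $\theta\lambda^\pm=\pm\lambda^\pm$. The
character determines $\lambda^+=\lambda|_T$ and all $v_J$. Since $\rho_J$ is
$\theta$-fixed, it therefore determines all $|\lambda_J^-|^2$.

Choose a connected set $I\subset\Pi$ of representatives of the two-element
orbits: one copy of the diagram for $2X$, and one arm for ${}^2X$. The vectors
$\beta_i=i-\theta i$, $i\in I$, are a basis of the $(-1)$-eigenspace. For
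$i\ne j$ we have $(\beta_i,\beta_j)=2(i,j)$. Put $d_i=(\lambda,\beta_i)$. If
$J'\subset I$ is a path, $M$ is the Gram matrix of the $\beta_i$ along it, and
$J=J'\cup\theta J'$, then
\[|\lambda_J^-|^2=\sum_{i,j\in J'}(M^{-1})_{ij}\,d_id_j .\]
The matrix $M$ is tridiagonal with nonzero entries next to the diagonal, so the
corner entry of $M^{-1}$ is nonzero. By induction on the length of the path,
$\chi$ determines every product $d_id_j$. Hence it determines $\lambda^-$ up to
sign.
\end{proof}

\subsection{Split characters}
In type $B$ we put $t_i=t^{e_i}$. Below, $f$ is a Laurent polynomial in the
square root of one variable, with leading coefficient one.

\begin{lemma}\label{L:split}
Consider a triple with $R=B_r$, $r\ge2$, and $\chi=f(t_1)\cdots f(t_r)$. Then
one of the following holds.
\begin{enumerate}
\item[(a)] The type is $B_r$ or ${}^2D_{r+1}$, $U$ is a spin or half-spin
representation, and $f(1)=2$.
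\item[(b)] The type is $2B_r$, and $f(1)=2$ or $4$ according as one or both
simple ideals act nontrivially.
\item[(c)] The type is ${}^2D_{r+1}$, and either $f(1)=9$, or $f(1)=6$ and $f$
has leading exponent $3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_1$ consist of the simple roots restricting to $e_r$, and $J_2$ of those
restricting to $e_r$ or $e_{r-1}-e_r$. Up to monomials in the other variables,
$\chi_{J_1}=f(t_r)$ and $\chi_{J_2}=f(t_{r-1})f(t_r)$. Hence
$f(1)=\dim U_{J_1}$, and Lemma \ref{L:moment} in the direction $e_r$ gives
$v_{J_1}=v_{J_2}$. Moreover $\lambda|_T$ is orthogonal to all $e_i-e_{i+1}$, so
the dominant weight $\lambda$ is orthogonal to all simple roots outside $J_1$.
We compute $v_{J_1}-v_{J_2}$ in the standard coordinates of each type.

For $B_r$ we have $\lambda=(k,\dots,k)$, and the difference is
\[\frac{k^2+k}3-\frac{2k^2+4k}{10}=\frac{k(2k-1)}{15}.\]
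So $k=1/2$. For $2B_r$ it is the average of two such nonnegative numbers, so
each ideal acts trivially or by the spin representation.

For ${}^2D_{r+1}$ we have $\lambda=(k,\dots,k,l)$, and the difference is
\[\frac{k^2+l^2+2k}6-\frac{2k^2+l^2+6k}{15}=\frac{(k-1)^2+3l^2-1}{30}.\]
As $\lambda\ne0$ is dominant integral, $(k,|l|)$ is $(\frac12,\frac12)$,
$(\frac32,\frac12)$ or $(2,0)$. Then $f(1)=(k+l+1)(k-l+1)$ is $2$, $6$ or $9$,
and $f$ has leading exponent $k$.

For ${}^2A_{2r}$ we have $\lambda=(a,\dots,a,0,-b,\dots,-b)$ with $a,b\ge0$. Put
$p=a^2+b^2$ and $q=(a-b)^2\le p$. The difference is
\[\frac{p-q/3+2(a+b)}8-\frac{2p-4q/5+6(a+b)}{24}=\frac{p-q/5}{24}>0,\]
so this type does not occur.
\end{proof}

Now consider two triples with the same torus $T$ and inner product on it, the
same root lattice, and the same restriction character. Each triple is a product
of \emph{parts}, one for each irreducible component $\Psi$ of the system
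generated by their root systems. The two parts in $\Psi$ have the same
restriction character $\chi_\Psi$, which is $W(\Psi)$-invariant.

If $\Psi=B_n$ and one of the parts is reducible, then
\begin{equation}\label{E:split}
\chi_\Psi=f(t_1)\cdots f(t_n).
\end{equation}
Indeed, $\chi_\Psi$ is symmetric and is a product of polynomials in two
complementary sets of variables. By symmetry any two variables are separated by
such a factorization. So each irreducible factor involves only one variable, and
symmetry gives \eqref{E:split}. We call a component $\Psi$ \emph{spinorial} if
it is of type $B_n$ and \eqref{E:split} holds with $f(1)=2$.

\begin{proposition}\label{P:parts}
Suppose in addition that the two triples share a leading weight.
\begin{enumerate}
\item If $\Psi$ is not spinorial, the two parts in $\Psi$ are isomorphic.
\item Suppose that $\Psi$ is spinorial and that every simple ideal acts
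nontrivially. Then each block in $\Psi$ is $B_r$ with its spin representation or
${}^2D_{r+1}$ with a half-spin representation. If no $B_r$ with $r\ge3$ occurs,
the two parts are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{L:compare} and \ref{L:branch}, we may assume that $\Psi=B_n$ and
that \eqref{E:split} holds, and it suffices to show that blocks of different
types have different degrees. The types of rank one are $B_1$, $2B_1$ and
${}^2A_2$, of degrees $0$, $1$ and $2$. Lemma \ref{L:split} describes the other
blocks.

(1) Case (a) does not occur. If (c) does not occur, the types are among $B_1$,
${}^2A_2$ and the $2B_r$, of degrees $0$, $2$ and $2r-1$. If (c) occurs, then
(b) does not. Nor does ${}^2A_2$, because its restriction characters have
integer exponents and $\mathfrak{su}(3)$ has no irreducible representation of
dimension $9$. The types are then among $B_1$, $2B_1$ and the ${}^2D_{r+1}$, of
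degrees $0$, $1$ and $r\ge2$.

(2) Since $f(1)=2$, the blocks of rank one are $B_1$ with its spin
representation, and the others fall under (a). The types $B_1$, $B_2$ and
${}^2D_{r+1}$ have degrees $0$, $1$ and $r\ge2$.
\end{proof}

\section{S-subgroups of the two disconnected groups}\label{S:S}

In this section $G$ is $\GU$ or $\OO(2N)$, and $V$ is $\mathbb C^N$ or
$\mathbb C^{2N}$. For $N=1$ both groups are $\OO(2)$, which is its own only
S-subgroup. So let $N\ge2$. Then $d=2$, $Z(G)=\{\pm1\}$, and $Z_G(G^0)$ consists
of scalars.

Let $H$ be an S-subgroup and $K=[H^0,H^0]$. A \emph{base point} of $H$ is an
element $x\in H\setminus G^0$ inducing a pinned involution $\theta$ of $K$. With
$T$ as in \S\ref{S:marked}, we call $S=xT$ a \emph{coset of $H$}. Let $U$ be an
irreducible $H^0$-submodule of $V$.

\begin{lemma}\label{L:structure}
There is a base point $x$ with $H=\langle H^0,x\rangle$ and $x^2=\pm1$, and it
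inverts $Z(H^0)^0$. The root lattice $Q$ of $R$ is the group of characters of
$T$ trivial on $T\cap\{\pm1\}$. Moreover:
\begin{enumerate}
\item If $G=\GU$, then $V=U$.
\item If $G=\OO(2N)$, then $x^2=1$. Either $V=U$ and $H^0=K$ (the
\emph{irreducible class}), or $V=U\oplus xU$ and $N$ is odd (the \emph{induced
class}).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x\in h_0K$ preserving a pinning of $K$. Then $x^2$ acts on $H^0$ as an
inner automorphism that preserves a pinning, hence trivially. So
$x^2\in Z_G(H)=\{\pm1\}$. As $Z_G(H)$ is finite, $x$ acts by $-1$ on the centre
of $\mathfrak h$. An element of $T$ killed by $R$ commutes with $H^0$ and with
$x$, so it is $\pm1$. This identifies $Q$.

(1) The centralizer of $H^0$ in $\U(N)$ is a product of unitary groups, on which
$x$ acts as an involution with fixed group $\{\pm1\}$. Thus $x$ acts by $-1$ on
its Lie algebra. So this centralizer is a torus inverted by $x$. Having only two
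fixed points, it is a circle, and $V$ is irreducible under $H^0$.

(2) An element with square $-1$ has determinant $1$, so $x^2=1$ and
$[H:H^0]=2$. Since $Z_G(H)=\{\pm1\}$, the module $V$ is irreducible under $H$.
Hence $V=U$ or $V=U\oplus xU$. In the first case $Z(H^0)$ consists of real
scalars. In the second, $-1=\det x=(-1)^N$.
\end{proof}

In all cases $Z(H^0)^0$ acts faithfully by scalars on $U$, so it is trivial or a
circle, and $U$ is irreducible under $K$. As $K$ is faithful on $V$, we obtain a
triple $(\fk,\theta,U)$. Its restriction character is the trace of $V$ on $T$,
halved in the induced class. Thus \emph{the root lattice depends only on $T$,
and so does the restriction character within each class}.

\begin{lemma}\label{L:recover}
Let $H_1,H_2$ be S-subgroups with isomorphic triples, both semisimple or both
non-semisimple. In the irreducible class of $\OO(2N)$, assume also that
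$\tr x_1=\tr x_2$. Then $H_1$ and $H_2$ are conjugate.
\end{lemma}

\begin{proof}
In $\GU$ we may conjugate so that $K_1=K_2$ and $\theta_1=\theta_2$. Then
$H_1^0=H_2^0$, and $x_2=c^2x_1=cx_1c^{-1}$ for a scalar $c$, by Schur's lemma.

In $\OO(2N)$, both groups are images of
$(\tilde K\times Z)\rtimes\langle\theta\rangle$, where $\tilde K$ is simply
connected and $Z$ is trivial or a circle acting on $U$ by its standard
character. In the induced class both representations are induced from $U$. In
the irreducible class they are extensions of $U$. The two extensions differ by
the sign of $\tr x$, which is nonzero by Fact \ref{F:twisted}(2). So in both
classes the representations are isomorphic. Being real, they are orthogonally
equivalent.
\end{proof}

\begin{lemma}\label{L:relation}
Suppose that $\sum_{i=1}^sc_i\DD_{H_i}=0$ for S-subgroups $H_i$, with $s\ge1$
and all $c_i\ne0$. After conjugating and renumbering, there is $q\geq1$ such
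that $H_1,\dots,H_q$ have a common coset $S$ and
\begin{equation}\label{E:rel}
\sum_{i=1}^q\frac{c_i}{|W(R_i)|}\sum_{\gamma\in\Gamma_S}P_i\circ\gamma=0,
\qquad P_i(x_it)=\Delta_{R_i^\sharp}(t).
\end{equation}
After a further conjugation by an element of $N_G(S)$, two of these groups share
a leading weight.
\end{lemma}

\begin{proof}
The set $H\setminus G^0$ is a union of cosets $cxK$, where $c$ lies in
$Z(H^0)^0$ or is a scalar of $\U(N)$. Each of them is conjugate to $xK$ by a
square root of $c$. So on class functions supported outside $G^0$, the Haar
measure of $H$ is half that of $xK$. Fact \ref{F:twisted}(1) and Lemma
\ref{L:sep} now give \eqref{E:rel}.

If $x$ and $xu$ are points of $S$ with squares $\pm1$, then $u^2=\pm1$, so
$u^\nu=1$ for all $\nu\in2Q$. Hence for a function $P$ on $S$, the even part of
$t\mapsto P(xt)$ is the same for all such points $x$. The group $\Gamma_S$
permutes these points and preserves $Q$. So taking even parts turns
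\eqref{E:rel} into a relation among sums over the linear action of $\Gamma_S$ on
$T$. Lemmas \ref{L:lead} and \ref{L:floor} finish the proof.
\end{proof}

\section{Dimension data of S-subgroups of a connected group}\label{S:conn}

Let $G$ be connected. An S-subgroup has the form $H=\langle z\rangle H^0$ with
$z\in Z(G)$, so $Z_G(H^0)=Z(G)$. If $T$ is a maximal torus of $H^0$, then
$Z(H^0)=Z(G)\cap H^0=Z(G)\cap T$. The root lattice of $H^0$ is the annihilator
of this group, so it depends only on $T$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\sum c_i\DD_{H_i}=0$ with all $c_i\ne0$. Let
$H_1=\langle z\rangle H_1^0$ have the largest number of components, and let $T$
be a maximal torus of $H_1^0$. By Weyl's integration formula, a component
$z'H_i^0$ with $z'\in Z(G)$ contributes a positive multiple of $\Delta_{R_i}$ on
$z'T_i$. Here $T_i$ is a maximal torus of $H_i^0$ and $R_i$ is its root system.

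If $z'T_i$ is conjugate to $zT$, we may assume that $T_i=T$, and then $z'T=zT$.
So at most one component of $H_i$ has this property. In that case $H_i$ contains
$\langle z\rangle H_i^0$, which has as many components as $H_1$. Hence
$H_i=\langle z\rangle H_i^0$.

Lemma \ref{L:sep} for $zT$ gives a nontrivial relation among the functions
$\sum_\gamma\Delta_{\gamma R_i}$ of these groups, with $\gamma$ running over
$N_G(T)/Z_G(T)$. By Proposition \ref{P:untwisted} we may assume that $R_i=R_j$
for some $i\neq j$. The coroots then agree too, so there is an isomorphism
$H_i^0\to H_j^0$ that is the identity on $T$. Extend it by $z\mapsto z$. Every
element of $H_i$ is $H_i^0$-conjugate into $\langle z\rangle T$, where this
isomorphism is the identity. So $H_i$ and $H_j$ are element conjugate, a
contradiction.
\end{proof}

Theorem \ref{T2} is an immediate consequence.

\section{Dimension data of S-subgroups of
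\texorpdfstring{$\GU$}{the extended unitary group}}\label{S:U}

\subsection{Linear independence and distinction}
Here $U=V$, so every simple ideal of $\fk$ acts nontrivially on $U$.

\begin{proof}[Proof of Theorem \ref{T3}]
Given a nontrivial relation, Lemma \ref{L:relation} yields two of the groups
with a common coset and a common leading weight. Their triples are isomorphic by
Proposition \ref{P:parts}. So the groups are conjugate by Lemma \ref{L:recover},
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\DD_{H_1}=\DD_{H_2}$. The groups
$H_j\cap G^0=\langle x_j^2\rangle H_j^0$ are S-subgroups of $\U(N)$. They have
the same dimension datum, because
$\dim E^{H_j\cap G^0}=\dim(\Ind_{G^0}^GE)^{H_j}$. By Theorem \ref{T2},
$\mathfrak h_1\cong\mathfrak h_2$. In particular both groups are semisimple or
neither is.

By Lemma \ref{L:relation} and Proposition \ref{P:parts}, we may assume that
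their parts in the non-spinorial components are isomorphic. Cancelling these, we
find that the remaining ideals of $\fk_1$ and $\fk_2$ are isomorphic Lie
algebras. Their blocks are simple, of type $B_r$ $(r\ge1)$ or ${}^2D_{r+1}$
$(r\ge2)$, with a spin or half-spin representation. The Lie algebra of such a
block determines its triple, since $\theta$ exchanges the two half-spin
representations. So the triples of $H_1$ and $H_2$ are isomorphic, and Lemma
\ref{L:recover} applies.
\end{proof}

\subsection{The original hypothesis of Theorem \ref{T3}}\label{SS:hyp}
This subsection only compares the two formulations. Let $S=xT$ be a coset of $H$
and $\tilde S=\langle S\rangle$; in the language of \cite{Yu}, $\tilde S$ is a
quasi Cartan subgroup of $H$. Consider all closed subgroups $L\supset\tilde S$
with $Z_L(\tilde S)^0=T$. Collect the characters of $\tilde S$ that occur in
some $\mathfrak l_{\mathbb C}$ and are nontrivial on $T$, and discard those that
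are twice another. The resulting set is the quasi root system $\Psi_{\tilde S}$
of \cite{Yu}. Its restriction to $T$ is a possibly non-reduced root system,
whose reflections are induced by $N_G(\tilde S)$.

The hypothesis of \cite[Theorem 3]{Yu} excludes irreducible factors
$\bigl(B_n^{(2)},([\frac12]+[-\frac12])^{\otimes n}\bigr)$ with $n\ge2$. In our
terms, these are the spinorial components $B_n$ in which every root has two
lifts to $\Psi_{\tilde S}$. The following lemma shows that this hypothesis
implies ours.

\begin{lemma}
If $H$ has a block $B_r$, $r\ge3$, acting by its spin representation, then
$\Psi_{\tilde S}$ has such a factor with $n\ge r$.
\end{lemma}

\begin{proof}
The restriction of $\Psi_{\tilde S}$ contains $R$. It lies in $Q$, since $-1$
acts trivially on $\mathfrak g$. Let $\Psi$ be its component containing the
block. By Lemma \ref{L:short}, the indivisible roots of $\Psi$ form a system
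$B_n$ with $n\ge r$. The argument for \eqref{E:split}, which is not needed if
$n=r$, gives $\chi_\Psi=\prod_i(t_i^{1/2}+t_i^{-1/2})$. The coroot of $2e_i$
would not be integral on these exponents, so $\Psi=B_n$.

A lift of $\alpha\in\Psi$ is determined by its value at $x$, which is $\pm1$.
Since $n\ge3$, there is $\beta\in\Psi$ with
$\langle\alpha,\beta^\vee\rangle=1$. The element $y=\beta^\vee(-1)\in T$
satisfies $y^2=1$ and $y^\alpha=-1$. Put
$g=\frac12(1+y)+\frac{\sqrt{-1}}2(1-y)\in\U(N)$. Then $g$ centralizes $T$,
$g^2=y$ and $xgx^{-1}=g^{-1}$, so $gxg^{-1}=yx$. Conjugation by $g$ preserves
$\Psi_{\tilde S}$ and exchanges the two possible lifts of $\alpha$. Hence both
occur.
\end{proof}

\section{Dimension data of S-subgroups of
\texorpdfstring{$\OO(2N)$}{O(2N)}}\label{S:O}

The trace of $V$ vanishes identically on a coset of $H$ in the induced class. By
Fact \ref{F:twisted}(2) it does not do so in the irreducible class. So
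S-subgroups with a common coset belong to the same class.

\begin{lemma}\label{L:induced}
Two S-subgroups of the induced class with a common coset and a common leading
weight have isomorphic triples.
\end{lemma}

\begin{proof}
Since $\dim U=N$ is odd, no component is spinorial. Apply Proposition
\ref{P:parts}(1).
\end{proof}

\begin{lemma}\label{L:irred}
Let $H_1,H_2$ be S-subgroups of the irreducible class with a common coset
$x_1T=x_2T$. Then $R_1^\sharp$ and $R_2^\sharp$ have the same root lattice, and
$x_2$ is also a base point of $H_1$, with the same marked root system as $x_1$.
\end{lemma}

\begin{proof}
Write $x_2=x_1u$, so that $u^2=1$. Fact \ref{F:twisted}(2) gives
$\chi_2^\sharp(t)=\pm\chi_1^\sharp(ut)$. Both characters have positive
coefficients. So they have the same exponents, and $u^\nu$ has the same value
for all these exponents $\nu$. The differences of the exponents of
$\chi_j^\sharp$ span the root lattice of $R_j^\sharp$, because the highest
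weight is nonzero on every component. Hence the two lattices agree, and $u$ is
killed by $R_1^\sharp$.

The involution $\Ad(x_2)$ permutes the simple root spaces of $\fk_1$ as
$\theta_1$ does. It acts trivially on those it preserves, since they have
$m_\alpha=1$. So it preserves a pinning, with the same action on the maximal
torus as $\theta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Given a nontrivial relation, take $S$ and $H_1,\dots,H_q$ as in Lemma
\ref{L:relation}. If these groups are in the induced class, two of them are
conjugate by Lemmas \ref{L:induced} and \ref{L:recover}.

Suppose that they are in the irreducible class. Apply Lemma \ref{L:irred} to
them and to their conjugates under $N_G(S)$. All these groups have a common base
point $x\in S$, and their systems $R^\sharp$ have a common root lattice. In the
coordinate $xt$, equation \eqref{E:rel} is therefore a nontrivial relation among
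the functions $\sum_\gamma\Delta_{\gamma R_i^\sharp}(t)$. By Proposition
\ref{P:untwisted} we may assume that $R_i^\sharp=R_j^\sharp$ for some $i\ne j$.
Each element of this system is $m_\alpha\alpha$ with $\alpha$ primitive in $Q$,
so the marked root systems coincide. By Lemmas \ref{L:branch} and
\ref{L:recover}, $H_i$ and $H_j$ are conjugate. In both classes we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $\DD_{H_1}=\DD_{H_2}$. By Theorem \ref{T5} we need only exclude the case in
which exactly one of the groups is semisimple. By Lemma \ref{L:relation} we may
assume that they share a coset and a leading weight. The non-semisimple one is
in the induced class, so both are, and $\fk_1\cong\fk_2$ by Lemma
\ref{L:induced}. Thus $H_1^0$ and $H_2^0$ have different ranks.

On the other hand $H_j^0=H_j\cap G^0$, so the Haar measures of $H_1^0$ and
$H_2^0$ agree on class functions. Weyl densities are nonnegative and nonzero, so
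Lemma \ref{L:sep} shows that the maximal tori of these groups are conjugate.
This is a contradiction.
\end{proof}

\end{document}
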